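\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{conjecture}{Conjecture}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A short proof of edge bounds \\ for forest and bipartite cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bogdanov, Neustroeva, Sokolov, Volostnov, Russkin and Voronov proved that a graph with $n\geq 4$ vertices and fewer than $(19n-28)/8$ edges has a vertex cut inducing a forest. We give a short self-contained proof, which also raises the bound to $(5n-8)/2$. Its main step is a greedy process that finds a small connected set of vertices meeting all cycles. The same step simplifies the proof of their theorem on bipartite cuts and raises that bound from $(80n-134)/31$ to $(13n-22)/5$.
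\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. A set $M$ of vertices of a graph $G$, possibly empty, is a \emph{cut} if $G-M$ is disconnected. We speak of an \emph{independent cut}, a \emph{forest cut} or a \emph{bipartite cut} when the induced subgraph $G|_M$ is edgeless, acyclic or bipartite, respectively.

The number of edges needed to avoid independent cuts is known exactly. The following result of~\cite{chenyu} confirmed a conjecture of Y.~Caro.

\begin{theorem}[G. Chen, X. Yu, 2002]
\label{thm:independent}
An $n$-vertex graph without an independent cut has at least $2n-3$ edges.
\end{theorem}

The analogue for forest cuts was proposed by A.~Kaneko (see~\cite{hartel}) and rediscovered in~\cite{crr}, where it was verified for planar graphs.

\begin{conjecture}[Kaneko, 2003; Chernyshev, Rauch, Rautenbach, 2024]
\label{cnj:main}
An $n$-vertex graph without a forest cut has at least $3n-6$ edges.
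\end{conjecture}

For a graph $G=(V,E)$ with $n\geq 4$ vertices, each of the following conditions is known to force a forest cut:
\begin{itemize}
    \item $|E|<\frac{11n-18}{5}$ \cite{crr},
    \item $|E|<\frac{9n-15}{4}$ \cite{botler},
    \item $|E|<\frac{19n-28}{8}$ \cite{bogdanov}.
\end{itemize}
The last one is the main theorem of~\cite{bogdanov}, and it is the best bound quoted in the later papers~\cite{hartel,neopryatnaya}. Our aim is a simpler proof of this theorem. The argument yields a stronger statement.

\begin{theorem}
\label{thm:forest}
A graph on $n\geq 4$ vertices without a forest cut has at least $\frac{5n-8}{2}$ edges.
\end{theorem}

It is also shown in~\cite{bogdanov} that $|E|<\frac{80n-134}{31}$ forces a bipartite cut. With little extra work, our method covers this result too.

\begin{theorem}
\label{thm:bipartite}
A graph on $n\geq 4$ vertices without a bipartite cut has at least $\frac{13n-22}{5}$ edges.
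\end{theorem}

These statements contain the two theorems of~\cite{bogdanov} for all $n\geq 4$, because
\[
\frac{5n-8}{2}-\frac{19n-28}{8}=\frac{n-4}{8},\qquad
\frac{13n-22}{5}-\frac{80n-134}{31}=\frac{3(n-4)}{155}.
\]

The proof for forest cuts in~\cite{bogdanov} classifies all cuts of size at most four in a minimal counterexample, which requires gluing cuts found on the two sides of a separation. It then applies Theorem~\ref{thm:independent} to a subgraph and extends an independent cut of that subgraph to a forest cut. Our proof of Theorem~\ref{thm:forest} needs none of these steps and uses no external result.

The new ingredient is Lemma~\ref{lm:main} in Section~\ref{sec:main}: in a graph without a forest cut, some connected set of at most $|E|-2n+4$ vertices meets every cycle. The local reductions of Sections~\ref{sec:min} and~\ref{sec:forest} let us place all vertices of degree less than~5 in this set, and one count of edges finishes the proof. Section~\ref{sec:bipartite} treats bipartite cuts and is the only place where Theorem~\ref{thm:independent} is used.

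Several ideas come from earlier work. Growing a set from a root is inspired by the contraction proof of Theorem~\ref{thm:independent}. As noted in~\cite{crr}, that proof does not carry over directly to forest cuts, since contractions may create a universal vertex. We let the growing set become dominating and count the steps taken. The local reductions are shortened versions of arguments from~\cite{bogdanov}, in particular Lemmas~12, 14 and~15 there; related statements on vertices of degree~4 appear in~\cite{crr,botler}. Applying Theorem~\ref{thm:independent} to the complement of an independent set is also taken from~\cite{bogdanov}.

\section{Preliminaries}

We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$. For $X\subset V(G)$, the set $N(X)$ consists of the vertices outside $X$ that have a neighbor in $X$, and $N(v)=N(\{v\})$. A set $M$ \emph{spans} a cycle if $G|_M$ contains a cycle, not necessarily through all of $M$.

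A \emph{separation} $(M,L,R)$ of $G$ is a partition of $V(G)$ with $L,R\neq\varnothing$ and no edges between $L$ and $R$. The cuts of $G$ are exactly the sets $M$ that occur in separations. The letter $\Psi$ stands for the class $\mathfrak F$ of forests or the class $\mathfrak B$ of bipartite graphs, and a \emph{$\Psi$-cut} is a cut $M$ with $G|_M\in\Psi$.

\begin{observation}
\label{obs:cycle}
Let $G$ have no $\Psi$-cut. If $X\neq\varnothing$ and $X\cup N(X)\neq V(G)$, then $N(X)$ is a cut. Hence it spans a cycle, and an odd one if $\Psi=\mathfrak B$.
\end{observation}

\begin{definition}
For $X\subset V(G)$, the graph $G_X$ is obtained from $G-X$ by adding all missing edges between the vertices of $N(X)$.
\end{definition}

\begin{observation}
\label{obs:clique}
If $G$ has no $\Psi$-cut, then neither has $G_X$.
\end{observation}

Indeed, let $(M,L,R)$ be a separation of $G_X$ with $G_X|_M\in\Psi$. The clique $N(X)$ misses one of $L$ and $R$, say $R$. Then $(M,L\cup X,R)$ is a separation of $G$, and $G|_M\in\Psi$ because it is a subgraph of $G_X|_M$.

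\section{A property of graphs without forest cuts}
\label{sec:main}

\begin{lemma}
\label{lm:main}
Let $G$ be a graph on $n\geq 4$ vertices without a forest cut. Let $U\subset V(G)$ be such that $N(u)\setminus U$ spans a cycle $C_u$ for every $u\in U$. Then there is a set $A\supseteq U$ such that $G|_A$ is connected, $G-A$ is a forest, and
\begin{equation}
\label{eq:A}
|A|\leq e(G)-2n+4.
\end{equation}
\end{lemma}

\begin{proof}
Fix a vertex $r$, taken from $U$ if $U\neq\varnothing$. The graph $G-r$ is connected, since $\{r\}$ is not a cut. We will prune it to a spanning tree. Start with $H=G-r$ and $A=\{r\}$, and \emph{mark} the neighbors of $r$.

Call a vertex $x$ \emph{ready} if some cycle of $H$ contains three consecutive marked vertices $y,x,z$. Let $K$ be the component of $H-x$ containing $y$ and $z$. A \emph{move at $x$} does the following:
\begin{itemize}
    \item it marks all vertices of $K$ adjacent to $x$ in $H$,
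    \item it deletes from $H$ all edges between $x$ and $K$ except $xy$,
    \item it adds $x$ to $A$, unless $x$ is already there.
\end{itemize}
We make moves until no vertex is ready, always preferring ready vertices that belong to $U$.

The edge $xy$ keeps $H$ connected. Every deleted edge has both ends marked and an end in $A$. Every marked vertex is adjacent in $G$ to a vertex of $A$, so $G|_A$ stays connected. Finally, a move deletes one edge for each newly marked vertex and, in addition, the edge $xz$. In particular, the process stops.

\textbf{Step 1:} \emph{At the end, all vertices except $r$ are marked.} Otherwise, let $W$ be the vertex set of a component of the subgraph of $G-r$ induced by the unmarked vertices. No edge meeting $W$ has been deleted. We have $r\notin W\cup N(W)$, and all vertices of $N(W)$ are marked. By Observation~\ref{obs:cycle}, $N(W)$ spans a cycle of $G$. As no vertex is ready, some edge $xt$ of this cycle was deleted, say by a move at $x$, with $t\in K$. Since $t$ has a neighbor in the connected set $W$, we had $W\subset K$ at that move. But $x$ also has a neighbor in $W$, and the move marked it, a contradiction.

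\textbf{Step 2:} \emph{$G-A$ is a forest and \eqref{eq:A} holds.} All vertices of the final graph $H$ are marked and none is ready, so $H$ is a tree with $n-2$ edges. It contains $G-A$, which is therefore a forest. Outside $H$, the graph $G$ has one edge for each of the $n-1$ marked vertices (for the initially marked ones, the edge to $r$), and one further edge for each move. There were at least $|A|-1$ moves, so
\[
e(G)\geq (n-2)+(n-1)+(|A|-1).
\]

\textbf{Step 3:} \emph{$U\subset A$.} Suppose that $u\in U\setminus A$. The wheel with center $u$ and rim $C_u$ avoids $r$, so it lies in the initial graph $H$, but not in the final tree. The first move that deletes one of its edges is made at some $x\in C_u$. The wheel minus $x$ is connected, so it lies in $K$. Thus after this move $u$ and both neighbors of $x$ on $C_u$ are marked. Replacing $x$ by $u$ in $C_u$ gives a cycle of $H$ which shows that $u$ is ready. While this cycle survives, every move is made at a vertex of $U\setminus\{u\}$. No such vertex lies on the cycle, so the cycle is never destroyed. Hence $u$ is still ready at the end, a contradiction.
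\end{proof}

\section{Properties of a minimal counterexample}
\label{sec:min}

Let $(\Psi,\alpha)$ be $\left(\mathfrak F,\frac52\right)$ or $\left(\mathfrak B,\frac{13}5\right)$. Theorems~\ref{thm:forest} and~\ref{thm:bipartite} both assert that a graph on $n\geq4$ vertices without a $\Psi$-cut has at least $\alpha(n-4)+6$ edges. From now on, $G$ is a counterexample with the least number $n$ of vertices. Thus every graph $G'$ with $4\leq|G'|<n$ and no $\Psi$-cut satisfies
\begin{equation}
\label{eq:min}
e(G)-e(G')<\alpha\,(n-|G'|).
\end{equation}
By Observation~\ref{obs:clique}, this applies to $G'=G_X$ whenever $1\leq|X|\leq n-4$.

\begin{lemma}
\label{lm:degree}
All degrees in $G$ are at least $4$, and $n\geq 8$. If $\deg v=4$, then $G|_{N(v)}$ has at most four edges.
\end{lemma}

\begin{proof}
If $n=4$, then $e(G)<6$, and two non-adjacent vertices are separated by the other two, which form a forest cut. So $n\geq5$. If $\deg v\leq3$, then $N(v)$ is a triangle by Observation~\ref{obs:cycle}, and $e(G)-e(G_{\{v\}})=3>\alpha$, contrary to~\eqref{eq:min}. Hence $2n\leq e(G)<\frac{13}{5}(n-4)+6$, which gives $n\geq8$. If $\deg v=4$ and $G|_{N(v)}$ has at least five edges, then $e(G)-e(G_{\{v\}})\geq 4-1>\alpha$, again contrary to~\eqref{eq:min}.
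\end{proof}

\section{The estimate for forest cuts}
\label{sec:forest}

Here $\Psi=\mathfrak F$ and $\alpha=\frac52$. We first check that Lemma~\ref{lm:main} applies to the set of vertices of degree~4.

\begin{lemma}
\label{lm:forest}
If $\deg v=4$, then no cycle of $G|_{N(v)}$ contains a vertex of degree $4$ in $G$.
\end{lemma}

\begin{proof}
Suppose that such a cycle $C$ contains a vertex $u$ of degree~4, and let $w_1,w_2$ be the neighbors of $u$ on $C$. Put $X=\{u,v\}$ and $M=N(X)$. Since $w_1,w_2$ are adjacent to both $u$ and $v$, we have $|M|\leq4$. By Observation~\ref{obs:cycle}, $M$ spans a cycle. Seven edges meet $X$, while $e(G)-e(G_X)<5$ by~\eqref{eq:min}, so at least three edges are missing in $M$. Thus $G|_M$ is a triangle together with an isolated vertex.

The path $C-u$ joins $w_1$ to $w_2$ inside $M$, so the triangle has the form $w_1w_2t$. The vertex $t$ is adjacent to $u$ or $v$. The neighborhood of that vertex is $\{v,w_1,w_2,t\}$ or $\{u,w_1,w_2,t\}$, and it induces at least five edges. This contradicts Lemma~\ref{lm:degree}.
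\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Let $U$ be the set of vertices of degree~4. By Observation~\ref{obs:cycle} and Lemma~\ref{lm:forest}, $N(u)\setminus U$ spans a cycle for each $u\in U$. Take the set $A$ given by Lemma~\ref{lm:main}, and let $B=V(G)\setminus A$.

The vertices of $B$ have degree at least~5 and induce a forest, so at least $5|B|-e(G|_B)\geq4|B|$ edges meet $B$. The connected graph $G|_A$ has at least $|A|-1$ further edges. Using~\eqref{eq:A}, we get
\[
e(G)\geq 4|B|+|A|-1=4n-3|A|-1\geq 10n-3e(G)-13.
\]
Therefore $e(G)\geq\frac{10n-13}{4}>\frac{5n-8}{2}$, and $G$ is not a counterexample.
\end{proof}

\section{The estimate for bipartite cuts}
\label{sec:bipartite}

Now $\Psi=\mathfrak B$ and $\alpha=\frac{13}5$. The next statement takes the place of Lemma~\ref{lm:forest}.

\begin{lemma}
\label{lm:bipartite}
Every copy of $K_4$ in $G$ contains at most one vertex of degree $4$.
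\end{lemma}

\begin{proof}
Suppose that $\{u,v,w_1,w_2\}$ is a clique with $\deg u=\deg v=4$. The set $M=N(\{u,v\})$ has at most four vertices, so it contains a triangle $T$ by Observation~\ref{obs:cycle}. Choose $t\in T\setminus\{w_1,w_2\}$. By symmetry, we may assume that $N(v)=\{u,w_1,w_2,t\}$. Then $M\setminus\{t\}\subset N(u)$, so $u$ and $t$ have three common neighbors: $v$ and the two other vertices of $T$.

If $u$ and $t$ are adjacent, then $M=\{w_1,w_2,t\}=T$ and $N(v)$ is a clique, contrary to Lemma~\ref{lm:degree}. Otherwise, identify $u$ with $t$ and merge parallel edges. This gives a graph $G'$ with $n-1$ vertices and at most $e(G)-3$ edges. The identification map is onto and sends edges to edges, so the preimage of a bipartite cut of $G'$ would be a bipartite cut of $G$. Hence $G'$ has no bipartite cut, which contradicts~\eqref{eq:min}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
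Let $U$ be the set of vertices of degree~4. For each $u\in U$, the set $N(u)$ contains a triangle by Observation~\ref{obs:cycle}, and this triangle avoids $U$ by Lemma~\ref{lm:bipartite}. Since forests are bipartite, $G$ has no forest cut, and Lemma~\ref{lm:main} gives a set $A\supseteq U$.

The forest $G-A$ contains an independent set $I$ with $2|I|\geq n-|A|$, and all vertices of $I$ have degree at least~5 in $G$. If $S$ were an independent cut of $G-I$, then $S\cup I$ would be a bipartite cut of $G$. So Theorem~\ref{thm:independent} yields
\[
e(G)-5|I|\geq e(G-I)\geq 2(n-|I|)-3,
\]
that is, $3|I|\leq e(G)-2n+3$. Together with~\eqref{eq:A}, this gives
\[
n\leq |A|+2|I|\leq \frac53\bigl(e(G)-2n\bigr)+6.
\]
Therefore $e(G)\geq\frac{13n-18}{5}>\frac{13n-22}{5}$, and $G$ is not a counterexample.
\end{proof}

\section{Conclusion}

Conjecture~\ref{cnj:main} remains open. If all vertices outside $A$ had degree at least $d$, the count of Section~\ref{sec:forest} would give the coefficient $\frac{3d-5}{d-1}$ in place of $\frac52$. A way to place the vertices of degree~5 in $A$ would thus give $\frac{13}{5}$ in that count, but no fixed $d$ reaches the conjectured value~$3$.

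\end{document}
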